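\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,mathrsfs,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\lc}{{\mathsf c}}
\newcommand{\ld}{{\mathsf d}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\K}{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Matrix pairs under Pisot dynamics]{Iteration of matrix pairs under Pisot dynamics and zero-dimensional density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the iteration of transfer matrices under a general Pisot substitution on two letters. To the substitution we attach an explicit exponential sum, which has no non-real zero in the Fibonacci and Thue-Morse cases. We prove that if it has a non-real zero, then at every nonzero coupling the density of states, and almost surely every spectral measure, is carried by a set of Hausdorff dimension zero. We also give a criterion for the spectrum to have dimension one. Both results apply to $a\mapsto aab$, $b\mapsto ba$, a rearrangement of the square of the Fibonacci substitution.
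\end{abstract}

\maketitle

\section{Introduction}

Trace maps have been the main tool for substitution Hamiltonians since the 1980s; see \cite{AP,B} and the survey \cite{D}. We begin with the general setting on two letters.

Let $\sigma$ be a primitive substitution on $\{a,b\}$ whose subshift $\Omega$ is aperiodic. Words occurring in $\Omega$ are called {\it legal}, and $\sigma^k(a),\sigma^k(b)$ are the {\it tiles of level $k$}. Let $M$ be the matrix whose $(\lc,\ld)$ entry counts the letter $\ld$ in $\sigma(\lc)$. We always assume that $\sigma$ is {\it Pisot}: the eigenvalues of $M$ are $\theta>1$ and $\theta'$, with $|\theta'|<1$. Then either $\theta'=0$ or $\theta$ is irrational. Fix positive vectors $l,f$ with
$$
Ml=\theta l,\qquad f^tM=\theta f^t,\qquad f\cdot l=1,\qquad |\sigma^k(\lc)|=\theta^kl_\lc+O(1).
$$

For $A,B\in{\rm SL}(2,\C)$ and a word $w$, let $w(A,B)$ be the product obtained by writing $A$ for $a$ and $B$ for $b$. Put $A_n=\sigma^n(a)(A,B)$, $B_n=\sigma^n(b)(A,B)$ and $\bt_n=(\tr A_n,\tr B_n,\tr A_nB_n)$. Then $\bt_{n+1}=\Phi(\bt_n)$ for a polynomial map $\Phi$, the {\it trace map}. The quantity
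$$
\kappa(A,B)=\tr (ABA^{-1}B^{-1})-2=-\det(AB-BA)
$$
is a polynomial in $\bt_0$. It vanishes exactly when $A$ and $B$ have a common eigenvector. By \cite{KN,P} there is a polynomial $Q$ with $\kappa\circ\Phi=Q\kappa$. Writing $\kappa_n=\kappa(\bt_n)$ and $Q_n=Q(\bt_n)$, we get
\begin{equation}\label{product}
\kappa_n=\kappa_0\,Q_0Q_1\cdots Q_{n-1}.
\end{equation}

\subsection{A special family}\

Commuting pairs are easy to iterate. For $\vartheta=(\vartheta_a,\vartheta_b)$ put
$$
P(\vartheta)=\big(2\cos\vartheta_a,\ 2\cos\vartheta_b,\ 2\cos(\vartheta_a+\vartheta_b)\big).
$$
Then $\Phi(P(\vartheta))=P(M\vartheta)$ and $\kappa\circ P=0$.

The values of $Q$ on this family can be read from a picture. Draw a word as a lattice path from the origin, $a$ being a step to the right and $b$ a step up. The paths $\sigma(ab)$ and $\sigma(ba)$ have the same endpoint. Follow the first and return along the second, and let $\varepsilon_{ij}\in\{0,\pm1\}$ be the winding number of this loop around the cell $[i,i+1]\times[j,j+1]$. Define
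$$
q(x,y)=\sum_{i,j}\varepsilon_{ij}x^iy^j,\qquad \hat q(z)=q(e^{il_az},e^{il_bz}).
$$
With $e^{2i\vartheta}=(e^{2i\vartheta_a},e^{2i\vartheta_b})$, we will see that
\begin{equation}\label{Qq}
Q(P(\vartheta))=q(e^{2i\vartheta})\,q(e^{-2i\vartheta}).
\end{equation}
Here are three examples.
$$
\begin{array}{lll}
\text{Fibonacci}& a\mapsto ab,\ b\mapsto a & q=-x\\
\text{Thue-Morse}& a\mapsto ab,\ b\mapsto ba & q=1-xy\\
\text{reshuffled Fibonacci}& a\mapsto aab,\ b\mapsto ba & q=1+x-x^2y
\end{array}
$$

We call $\sigma$ {\it cyclotomic} if $\hat q$ has no non-real zero. This is a restrictive condition. It forces $\hat q(z)$ and $\hat q(-z)=\overline{\hat q(\bar z)}$ to have the same zeros. By Hadamard's theorem the frequencies of $\hat q$ must then form a symmetric set, and the coefficients must be palindromic up to a global sign. The first two examples are cyclotomic and the third is not.

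\subsection{General pictures}\

Two kinds of behavior are known. If $\sigma$ is an automorphism of the free group, as in the Fibonacci case, then $Q=1$ and $\kappa_n$ is constant. For the Thue-Morse substitution, Liu and Qu \cite{LQ1} found that near suitable energies the rescaled traces converge to the commuting family. Their lower bound for the dimension of the spectrum rests on this fact.

Both cases are cyclotomic. We show that all non-cyclotomic substitutions behave in a third way. The rescaled traces can still converge to the commuting family near special energies. But the polynomials $Q_n$ keep producing zeros outside the spectrum, and these zeros drive the typical orbit far away from that family, however weak the coupling is.

\subsection{Application to Pisot Hamiltonians}\

Let $\lambda\in\R$, $V_a=\lambda$ and $V_b=-\lambda$. For $\omega\in\Omega$ consider on $\ell^2(\Z)$ the operator
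$$
(H_{\lambda,\omega}\psi)(n)=\psi(n+1)+\psi(n-1)+V_{\omega_n}\psi(n).
$$
Its spectrum $\Sigma=\Sigma_\lambda$ does not depend on $\omega$. The {\it density of states} $\mu=\mu_\lambda$ is the average of the spectral measure of $\delta_0$ with respect to the unique invariant probability on $\Omega$. The transfer matrices are
$$
T_\lc(z)=\begin{pmatrix}z-V_\lc&-1\\1&0\end{pmatrix},\qquad T_w(z)=w(T_a(z),T_b(z)).
$$
Unless another pair is specified, $\bt_n,\kappa_n,Q_n$ refer to $(T_a(z),T_b(z))$. They are polynomials in $z$, and $\kappa_0=4\lambda^2$. Our main result is the following.

\begin{thm}\label{main-zero}
Let $\sigma$ be a non-cyclotomic Pisot substitution on two letters and let $\lambda\ne0$. Then
$$
\liminf_{r\to0}\frac{\log\mu_\lambda([E-r,E+r])}{\log r}=0\qquad\text{for $\mu_\lambda$-almost every $E$.}
$$
Consequently there is a Borel set of Hausdorff dimension zero which carries $\mu_\lambda$ and, for almost every $\omega$, all spectral measures of $H_{\lambda,\omega}$.
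\end{thm}

The spectrum itself may be as large as possible. We say that $q$ {\it has a periodic zero} if there are $\vartheta^*\in\R^2$ and $p\ge1$ with $q(e^{2i\vartheta^*})=0$ and $M^p\vartheta^*\in\vartheta^*+\pi\Z^2$. This always holds when $\theta'=0$, because $q(1,1)=\det M$.

\begin{thm}\label{main-one}
Let $\sigma$ be a Pisot substitution on two letters such that $q$ has a periodic zero. Then $\dim_H\Sigma_\lambda=1$ for all sufficiently small $|\lambda|$. The same holds for every $\lambda$ such that some $\kappa_n$ vanishes at a point of $\Sigma_\lambda$.
\end{thm}

For the reshuffled Fibonacci substitution, $\vartheta^*=(\pi/3,\pi/2)$ is a zero. It is periodic because $\det M=1$. Hence both theorems apply.

\begin{cor}\label{example}
For $a\mapsto aab$, $b\mapsto ba$, the density of states has Hausdorff dimension zero for every $\lambda\ne0$, while its support has Hausdorff dimension one for all small $|\lambda|$.
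\end{cor}

\begin{rem}
{\rm
Theorem \ref{main-zero} is false without a hypothesis on $\hat q$. For invertible substitutions the density of states gives no mass to sets of small dimension \cite{G}, and its dimension tends to one as $\lambda\to0$ \cite{DG,Me}. The square of the Fibonacci substitution is $a\mapsto aba$, $b\mapsto ab$. It has the same matrix as the substitution in Corollary \ref{example}, and both generate regular model sets \cite{BGM}. So the dimension of the spectral measures is decided neither by the matrix nor by pure point diffraction. It depends on the order of the letters.
}
\end{rem}

\begin{rem}
{\rm
Earlier dimension results for non-invertible substitutions concern the spectrum of particular models. Lower bounds independent of $\lambda$ were proved for Thue-Morse \cite{LQ1,LQ2}, period doubling \cite{LQY} and generalized Thue-Morse potentials \cite{LT}. Recently Liu and Lv \cite{LL} proved that the Thue-Morse spectrum has dimension one. In that case the zeros of the trace polynomials lie in $\Sigma_\lambda$ \cite{AP,B} and are zeros of the $Q_n$, so Theorem \ref{main-one} contains their theorem. We know of no earlier result giving a zero-dimensional density of states for a substitution at weak coupling. We do not treat non-Pisot substitutions or larger alphabets, and we do not determine the dimension of $\mu$ for non-invertible cyclotomic substitutions.
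}
\end{rem}

\begin{rem}
{\rm
The extreme coefficients of $\hat q$ are $\pm1$. By Jensen's formula, $\sigma$ is cyclotomic exactly when the mean of $\log|\hat q|$ on $\R$ is zero. This mean is a logarithmic Mahler measure, which explains the name \cite{Bo}; we will not use this description. For substitutions of constant length the same Mahler measure occurs in diffraction theory, as a Lyapunov exponent of the Fourier cocycle \cite{BCM}.
}
\end{rem}

\begin{rem}
{\rm
Here is the idea behind Theorem \ref{main-zero}. If a part of $\mu$ had positive dimension, then on a set of positive measure $\log|\kappa_n|$ would be bounded above on average over $n$. On the other hand $\mu$ is harmonic measure, so every zero of $\kappa_n$ outside $\Sigma$ raises the integral of $\log|\kappa_n|$ by a value of the Green function. We show that a fixed proportion of the levels supply such zeros, so that the integral grows linearly. A relation between Green values and the dimension of harmonic measure is classical for Julia sets \cite{Ma}. Our energy scales are a version of the Jitomirskaya-Last scales \cite{JL,KKL}, and rescaling transfer matrices by their Gram matrices is familiar from work on universality \cite{ELS}.
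}
\end{rem}

In Section \ref{sec-2} we attach a sequence of scales to each energy. In Section \ref{sec-3} we prove convergence towards commuting pairs and use it to produce zeros outside the spectrum. Theorem \ref{main-zero} is proved in Section \ref{sec-4}, and Theorem \ref{main-one} in Section \ref{sec-5}.

\section{The natural scales of an energy}\label{sec-2}

Fix $\lambda\neq0$. The positive constants $c,C$ may change from line to line. Unless we say otherwise they depend only on $\sigma$ and $\lambda$. We write $d(z)=\dist(z,\Sigma)$.

\subsection{Preliminaries}\

We use the following known facts; see \cite{L} and \cite{D}. For potential theory we refer to \cite{R}.
\begin{itemize}
\item[(F1)] $\Sigma$ has Lebesgue measure zero, and the Lyapunov exponent $L(z)=\int\log|z-E|\,d\mu(E)$ vanishes on $\Sigma$. Thus $L$ is continuous, it is the Green function of $\hat\C\setminus\Sigma$ with pole at $\infty$, and $\mu$ is harmonic measure at $\infty$.
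\item[(F2)] If $z\notin\Sigma$, then $L(z)>0$ and $\log\|T_w(z)\|=|w|L(z)+o(|w|)$ for legal $w$. If $E\in\Sigma$, then for some $\omega$ the equation $H_{\lambda,\omega}u=Eu$ has a bounded nonzero solution.
\end{itemize}

\begin{lem}
Formula \eqref{Qq} holds.
\end{lem}

\begin{proof}
Take $A=\left(\begin{smallmatrix}\xi&\epsilon\\0&1/\xi\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}\eta&0\\ \epsilon&1/\eta\end{smallmatrix}\right)$ with generic $\xi,\eta$. Then $AB-BA=\epsilon D+O(\epsilon^2)$, where $D$ is invertible with zero diagonal. Pass from $\sigma(ab)$ to $\sigma(ba)$ by exchanging adjacent letters. This writes $A_1B_1-B_1A_1$ as a sum of terms $\pm v(A,B)(AB-BA)v'(A,B)$, where the path $v$ ends at the corner $(i,j)$ of the cell being crossed. The signed number of crossings of that cell is $\varepsilon_{ij}$. So, to first order in $\epsilon$, the two entries of $D$ are multiplied by $\chi\, q(\xi^2,\eta^2)$ and $\chi^{-1}q(\xi^{-2},\eta^{-2})$, for a monomial $\chi$. Take determinants and let $\epsilon\to0$.
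\end{proof}

By aperiodicity $\sigma^n(ab)\ne\sigma^n(ba)$. Delete from these words their longest common prefix, and then their longest common suffix. The remaining words $U_n,U_n'$ have equal letter counts, different first letters and different last letters. For every pair,
\begin{equation}\label{kU}
\kappa_n=\tr\big(U_n(A,B)\,U_n'(A,B)^{-1}\big)-2 .
\end{equation}
The first cell between the paths $U_1,U_1'$ is the only one with the lowest frequency, so $\hat q\not\equiv0$. Let $\hat q_n$ be the sum attached to $\sigma^n$. By \eqref{product} and \eqref{Qq},
$$
\hat q_n(z)\hat q_n(-z)=\prod_{j<n}\hat q(\theta^jz)\hat q(-\theta^jz).
$$
The frequencies of $\hat q_n$ lie in an interval of length $C|U_n|$. Therefore
\begin{equation}\label{Ulong}
|U_n|\ge c\theta^n\qquad\text{if $\sigma$ is not cyclotomic.}
\end{equation}

These formulas also show that the hypotheses of both theorems pass to powers of $\sigma$. So we assume from now on that $\sigma(a)$ and $\sigma(b)$ each contain every legal word of length three, and each letter at least twice. The words $ab$ and $ba$ are legal, and by aperiodicity so is $aa$ or $bb$. For definiteness let $aa$ be legal.

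\subsection{Gram matrices}\

Let $E\in\R$, $w=\lc_1\cdots\lc_n$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Put
$$
v_j=T_{\lc_1\cdots\lc_{j-1}}(E)\binom10,\qquad \Gamma_w=\sum_{j=1}^nv_jv_j^t,\qquad \Delta_w=\sqrt{\det\Gamma_w}.
$$
The vectors $v_j$ solve $v_{j+1}+v_{j-1}=(E-V_{\lc_j})v_j$, and $\det(v_j,v_{j+1})=1$. Direct computation gives
\begin{gather}
\Gamma_{uw}=\Gamma_u+T_u\Gamma_wT_u^t,\label{add}\\
T_w(E+\delta)=(I+\delta v_1v_1^tJ)\cdots(I+\delta v_nv_n^tJ)\,T_w(E).\label{pert}
\end{gather}

Positive matrices of determinant one form the hyperbolic plane, on which $g\in{\rm SL}(2,\R)$ acts by $o\mapsto gog^t$. Its distance $\varrho$ satisfies $\|g\|^2=e^{\varrho(I,gg^t)}$. Put $o_w=\Gamma_w/\Delta_w$ when $|w|\ge2$. From \eqref{add},
\begin{equation}\label{cosh}
\Delta_{uw}^2=\Delta_u^2+\Delta_w^2+2\Delta_u\Delta_w\cosh\varrho(o_u,T_uo_w).
\end{equation}
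In particular $\Delta_{uw}\ge\Delta_u+\Delta_w$; by Minkowski's inequality this holds for all words. Hence $\Delta_w\ge\lfloor|w|/2\rfloor$.

Working {\it in the frame of $w$} means conjugating by a $g$ with $go_wg^t=I$. In this frame $\sum|v_j|^2=2\Delta_w$, so the partial products in \eqref{pert} have norm at most $e^{2|\delta|\Delta_w}$. These products carry $v_j(E)$ to $v_j(E+\delta)$. As $2\Delta_w\le\tr\Gamma_w$ in every frame, we get $\Delta_w(E+\delta)\le e^{4|\delta|\Delta_w(E)}\Delta_w(E)$ for real $\delta$. If $\Delta_w(E+\delta)<\Delta_w(E)$ we exchange the two energies. Thus
\begin{equation}\label{stable}
|\log\Delta_w(E+\delta)-\log\Delta_w(E)|\le4|\delta|\Delta_w(E).
\end{equation}

Define
$$
\Delta_k=\max_{\lc}\Delta_{\sigma^k(\lc)},\qquad r_k=1/\Delta_k\quad(k\ge1),\qquad R_k=\log\frac{\Delta_{k+1}}{\Delta_{k-1}}\quad(k\ge2).
$$
All three are functions of $E$. We have $\Delta_{\sigma^{k+1}(\lc)}\ge2\Delta_k$ for both letters, $R_k\ge\log4$ and $r_k\le C\theta^{-k}$. The number $r_k$ is the energy scale of level $k$. The next lemma shows that $R_k$ controls the tiles at this scale.

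\begin{lem}\label{frame}
Let $E\in\R$ and $k\ge2$. In the frame of $\sigma^k(a)$,
$$
\log\|T_{\sigma^k(\lc)}(z)\|\le CR_k+2|z-E|/r_k\qquad(z\in\C,\ \lc=a,b).
$$
Moreover $\log\Delta_{k+2}\le C\log\Delta_{k+1}$.
\end{lem}

\begin{proof}
Write $o_\lc=o_{\sigma^k(\lc)}$. If $\lc\ld$ is legal, then $\sigma^k(\lc\ld)$ lies in a tile of level $k+1$, and \eqref{cosh} gives $\varrho(o_\lc,T_{\sigma^k(\lc)}o_\ld)\le2R_k$. Using $aa,ab,ba$, we find that
\begin{equation}\label{four}
o_a,\quad o_b,\quad T_{\sigma^k(a)}o_a,\quad T_{\sigma^k(b)}o_a
\end{equation}
are within $CR_k$ of each other. This proves the first bound at $z=E$. For other $z$, use \eqref{pert} in the frame of $\sigma^k(\lc)$ and change the frame. A tile of level $k+2$ consists of boundedly many tiles of level $k$. So \eqref{add} gives $\Delta_{k+2}\le e^{CR_k}\Delta_k$, and the last assertion follows.
\end{proof}

By subadditivity we obtain, for $|z-E|\le r_k$,
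\begin{equation}\label{local}
\theta^kL(z)\le CR_k,\qquad \log^+\|\bt_k(z)\|\le CR_k,\qquad \log|\kappa_k(z)|\le CR_k .
\end{equation}

\subsection{Mass and harmonic measure at the natural scales}\

\begin{lem}\label{mass}
If $E\in\Sigma$ and $k\ge1$, then $\mu([E-r_k,E+r_k])\ge c\theta^{-k}$.
\end{lem}

\begin{proof}
We first show how to switch on a solution $u$ along a word $w$ of length $n$. Write $u(j)=\det(v_j,\xi)$ for a vector $\xi$, and put
$$
h_i=v_i^t\Gamma_w^{-1}\xi,\qquad \psi(j)=\det\Big(v_j,\sum_{1\le i<j}h_iv_i\Big).
$$
Then $\psi=0$ at the sites $0,1$ and $\psi=u$ at the sites $n,n+1$. On $w$ we have $(H-E)\psi=-h$, and
$$
\|h\|^2=\xi^t\Gamma_w^{-1}\xi=\Delta_w^{-2}\sum_{j=1}^n|u(j)|^2 .
$$
The function $u-\psi$ switches $u$ off at the same cost.

Take $\omega$ and a bounded solution $u$ from (F2), and cut $\omega$ into tiles of level $k+1$. Choose a tile on which $\sum|u(j)|^2$ is at least half of its supremum over all tiles. Switch $u$ on along the preceding tile and off along the following one. Each of these has $\Delta\ge2\Delta_k$, so the resulting function satisfies $\|(H-E)\psi\|\le r_k\|\psi\|$. Both $\psi$ and $(H-E)\psi$ are supported in the three tiles.

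This word of three tiles occurs in every tile of level $k+2$. By the min-max principle, the restriction of $H$ to a long interval has at least as many eigenvalues in $[E-r_k,E+r_k]$ as the interval contains tiles of level $k+2$.
\end{proof}

Let $\nu_z$ denote harmonic measure of $\hat\C\setminus\Sigma$ at $z$.

\begin{lem}\label{wiener}
There are $\theta_1\in(1,\theta)$ and $\gamma\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] $R_{k+j}(E)\le C\theta_1^jR_k(E)$ for all $E\in\Sigma$, $k\ge2$ and $j\ge0$.
\item[(ii)] If $d(z)>0$ is small enough, then $\nu_z(\{E:|E-z|\le d(z)^\gamma\})\ge c$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $E\in\Sigma$. Let $\ell_k$ be the mean of $L$ on the circle $|z-E|=r_k$. Since $L(E)=0$, Jensen's formula gives $\ell_k=\int_0^{r_k}\mu([E-s,E+s])\,ds/s$. By Lemma \ref{mass} and \eqref{local},
$$
\ell_{k-1}-\ell_{k+1}\ge c\theta^{-k}R_k\ge c\ell_k\ge c\ell_{k+1}.
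$$
Hence $\ell_{k+j}\le C(\theta_1/\theta)^j\ell_k$ for some $\theta_1\in(1,\theta)$. Then $R_{k+j}\le C\theta^{k+j}\ell_{k+j-1}\le C\theta_1^jR_k$ for $j\ge1$, which is (i).

The function $L(x+iy)\ge0$ increases with $|y|$ and is harmonic for $y\ne0$. By Harnack's inequality, $L\le C\ell_k$ on the disc $D_k=\{|z-E|\le r_k\}$. Let $h$ be the harmonic function in $D_k$ equal to $L$ on the boundary. Then $0\le h-L\le C\ell_k$. Also $h-L$ is harmonic off $\Sigma$ and vanishes on $\partial D_k$. For a fixed large $j_0$, on $D_{k+j_0}$ we have $h\ge\ell_k/3$ and $L\le C\ell_{k+j_0}\le\ell_k/6$. So Brownian motion started in $D_{k+j_0}$ hits $\Sigma$ before leaving $D_k$ with probability at least $c$.

Given $z$, let $E$ be a nearest point of $\Sigma$ and choose $k$ with $r_{k+j_0+1}<d(z)\le r_{k+j_0}$. The last assertion of Lemma \ref{frame} gives $2r_k\le d(z)^\gamma$ for a fixed $\gamma>0$ and small $d(z)$. This proves (ii).
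\end{proof}

\section{Convergence towards commuting pairs and birth of zeros}\label{sec-3}

Let $A(z),B(z)$ be entire functions with values in ${\rm SL}(2,\C)$ which are real on $\R$. We call $(A,B)$ a {\it monotone pair} if for every real $t$
$$
A'(t)A(t)^{-1}=\Gamma_a(t)J,\qquad B'(t)B(t)^{-1}=\Gamma_b(t)J
$$
with positive definite $\Gamma_a(t),\Gamma_b(t)$. In the same way $w(A,B)$ defines $\Gamma_w(t)$, and \eqref{add} and \eqref{cosh} remain true. So $(A_n,B_n)$ is monotone as well. By \eqref{pert}, the transfer matrices of the two tiles of any level $k\ge1$ form a monotone pair.

\subsection{Convergence near a reducible point}\

The next proposition extends to all two-letter Pisot substitutions the kind of convergence found in \cite{LQ1} for Thue-Morse.

\begin{prop}\label{blowup}
Let $(A,B)$ be a monotone pair and $t\in\R$. Assume that $\kappa_0(t)=0$ and $\log^+\|\bt_j(t)\|=o(\theta^j)$. Then there are integers $j_i\to\infty$, real numbers $\rho_i\ne0$ and $\vartheta\in\R^2$ such that, locally uniformly in $z$,
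$$
\bt_{j_i}(t+\rho_iz)\to P(\vartheta+l\,\psi(z)).
$$
Here either $\psi(z)=z$, or $\psi(z)=\sqrt z$ and $\vartheta\in\pi\Z^2$.
\end{prop}

\begin{proof}
{\it Case i: the matrices $w(A,B)(t)$, $w$ legal, are bounded.}

Then $c|w|I\le\Gamma_w\le C|w|I$, with constants depending on the pair and on $t$. Let $\Delta^{(j)}$ be the vector $(\Delta_{\sigma^j(a)},\Delta_{\sigma^j(b)})$. We have $\Delta^{(j+1)}\ge M\Delta^{(j)}$ entrywise, so $\theta^{-j}f\cdot\Delta^{(j)}$ increases to a finite limit $\beta>0$. It follows that
$$
\Delta^{(j+1)}-M\Delta^{(j)}=o(\theta^j),\qquad \theta^{-j}\Delta^{(j)}\to\beta l .
$$
Every legal word $\lc\ld$ occurs in $\sigma(a)$, so $\Delta_{\sigma^j(\lc\ld)}-\Delta_{\sigma^j(\lc)}-\Delta_{\sigma^j(\ld)}=o(\theta^j)$. By \eqref{cosh}, the four points \eqref{four} of level $j$ are within $o(1)$ of each other. Thus, in the frame of $\sigma^j(a)$, the tiles at $t$ are $e^{\vartheta^{(j)}_\lc J}+o(1)$ for some $\vartheta^{(j)}\in\R^2$. Their Gram matrices are $\theta^j(\beta l_\lc I+o(1))$. These frames stay bounded.

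Expanding the product gives $\|w(A,B)(t+\delta)\|\le Ce^{C|\delta||w|}$ for legal $w$ and $|\delta|\le1$. Cauchy's estimate then bounds the second order Taylor remainder by $C|\delta w|^2$ when $|\delta w|\le1$, where $|\delta w|=|\delta||w|$. Fix a large $s$ and put $\delta=z/(\beta\theta^{j+s})$ with $z$ bounded. The tiles of level $j$ at $t+\delta$ equal
$$
\exp\big((\vartheta^{(j)}_\lc+\theta^{-s}l_\lc z)J\big)+O(\theta^{-2s})+o(1)\qquad(j\to\infty).
$$
Multiplying $O(\theta^s)$ of them, we get
$$
\bt_{j+s}(t+\delta)=P(M^s\vartheta^{(j)}+lz)+O(\theta^{-s})+o(1).
$$
Let $s\to\infty$ slowly with $j$, and take a subsequence along which $M^s\vartheta^{(j)}$ converges modulo $2\pi\Z^2$.

{\it Case ii: these matrices are not bounded.}

The common eigenvector of $A(t),B(t)$ is then real, since otherwise both would fix a point of the upper half-plane. Changing the signs of $A$ and $B$ only shifts $\vartheta$ by a vector of $\pi\Z^2$, along a subsequence. So after a real conjugation we may assume that the two matrices at $t$ are
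$$
\begin{pmatrix}e^{\alpha_\lc}&s_\lc\\0&e^{-\alpha_\lc}\end{pmatrix},\qquad \lc=a,b .
$$
The growth hypothesis gives $f\cdot\alpha=0$. Hence $M^j\alpha=O(|\theta'|^j)$. A legal word is a concatenation of boundedly many tiles of each level, so the sums of $\alpha$ over legal words are bounded. By the Gottschalk-Hedlund theorem, $\alpha_{\omega_0}=h(S\omega)-h(\omega)$ with $h$ continuous, where $S$ is the shift. Put $D(\omega)=\diag(e^{h(\omega)},e^{-h(\omega)})$. Then
$$
D(\omega)\,\omega_0(A,B)(t+\delta)\,D(S\omega)^{-1}=
\begin{pmatrix}1+O(\delta)&s(\omega)+O(\delta)\\-\delta u(\omega)+O(\delta^2)&1+O(\delta)\end{pmatrix}
$$
with continuous functions $s$ and $u$. Monotonicity gives $u>0$. Let $\bar s,\bar u$ be their means.

We claim that $\bar s\ne0$. Let $s^{(j)}$ be the vector of upper right entries of $A_j(t),B_j(t)$. It satisfies $s^{(j+1)}=(M+O(|\theta'|^j))s^{(j)}$. If $\bar s=0$, unique ergodicity gives $s^{(j)}=o(\theta^j)$. Split $s^{(j)}$ along the two eigendirections of $M$. If the expanding part were the larger one for some large $j$, it would remain so and grow like $\theta^j$. So it is the smaller one for all large $j$, and $s^{(j)}$ decays exponentially. The tiles then tend to $I$ exponentially fast, and we are in Case i. This proves the claim.

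Put $N=\theta^j$ and $\delta=z/(\bar s\bar uN^2)$. After conjugation by $\diag(N^{-1/2},N^{1/2})$ the matrix above becomes
$$
I+\frac1N\begin{pmatrix}0&s(\omega)\\-zu(\omega)/(\bar s\bar u)&0\end{pmatrix}+O(N^{-2}).
$$
Multiply along $\sigma^j(\lc)$, grouping the factors into long blocks. By unique ergodicity the product tends to $\exp\left(l_\lc\left(\begin{smallmatrix}0&\bar s\\-z/\bar s&0\end{smallmatrix}\right)\right)$, whose trace is $2\cos(l_\lc\sqrt z)$. The same holds along $\sigma^j(ab)$, with $l_a+l_b$. The values of $D$ at the two ends of these words have a ratio tending to $I$, because $M^j\alpha\to0$. Hence $\bt_j(t+\delta)\to P(l\sqrt z)$.
\end{proof}

\begin{cor}\label{nonreal}
In Proposition \ref{blowup}, assume also that $\sigma$ is not cyclotomic. Then some $Q_j$ is not identically zero and has a non-real zero.
\end{cor}

\begin{proof}
We have $Q_{j_i+1}(t+\rho_iz)\to F(\theta\psi(z))$, where $F(\zeta)=Q(P(M\vartheta+l\zeta))$. If $\theta'=0$, then $M\vartheta\in\R l$. Otherwise $l_a/l_b$ is irrational. In both cases there are real $\tau_n\to\infty$ with $M\vartheta+l\tau_n\to0$ modulo $\pi\Z^2$. By \eqref{Qq}, $F(\zeta+\tau_n)\to\hat q(2\zeta)\hat q(-2\zeta)$. By Hurwitz's theorem $F$ has non-real zeros with positive real part, and their squares are non-real too. So $F(\theta\psi(z))$ is not identically zero and has a non-real zero. Apply Hurwitz's theorem once more.
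\end{proof}

\subsection{Birth of zeros outside the spectrum}\

We return to the transfer matrices. The following result does not assume that the tiles nearly commute.

\begin{prop}\label{key}
Let $\sigma$ be non-cyclotomic. For every $R$ there is an integer $m$ with the following property. If $E\in\Sigma$, $k\ge2$ and $R_k(E)\le R$, then for some $j\in[k,k+m)$ the polynomial $Q_j$ has a zero $\zeta$ with
$$
|\zeta-E|\le m\,r_k(E),\qquad d(\zeta)\ge r_k(E)/m .
$$
\end{prop}

\begin{proof}
Suppose the statement fails for $m=i$ at $(E_i,k_i)$, for every $i$. Put $\rho_i=r_{k_i}(E_i)$. Consider the matrices $T_{\sigma^{k_i}(\lc)}(E_i+\rho_iz)$ in the frame of Lemma \ref{frame}. Along a subsequence they converge to a pair $(A(z),B(z))$ of exponential type. By \eqref{stable} its Gram determinants are positive on $\R$, so the pair is monotone. In the rest of the proof $\bt_j,\kappa_j,Q_j$ refer to this pair.

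Let $\Sigma_\infty\ni0$ be the set of limit points of sequences $t_i\in(\Sigma-E_i)/\rho_i$. If $t_i$ is bounded, \eqref{stable} shows that $R_{k_i}(E_i+\rho_it_i)$ is bounded. So Lemma \ref{wiener}(i) and \eqref{local} give
\begin{equation}\label{subexp}
\log^+\|\bt_j(t)\|\le C_t\theta_1^j\qquad(t\in\Sigma_\infty).
\end{equation}
By Hurwitz's theorem and the choice of $(E_i,k_i)$, each $Q_j$ either vanishes identically or has all its zeros in $\Sigma_\infty$. By Corollary \ref{nonreal} and \eqref{subexp}, no $\kappa_j$ can then vanish at a point of $\Sigma_\infty$. In particular $\kappa_0(0)\neq0$, and no $Q_j$ has any zero at all.

The function $\kappa_j/\kappa_0=Q_0\cdots Q_{j-1}$ has exponential type, has no zeros and is real on $\R$. So it equals $c_je^{b_jz}$ with real $b_j$, and its modulus is constant on the imaginary axis. Choose a small $y>0$ with $\kappa_0(iy)\ne0$. By \eqref{subexp} at $t=0$,
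\begin{equation}\label{small}
\log|\kappa_j(iy)|=o(\theta^j)\quad\text{or it is negative.}
\end{equation}

We show that this is false. Since the pair is monotone and $y$ is small, the M\"obius maps $A(iy),B(iy)$ send the closed upper half-plane into the open one, $\HH$. Their inverses do the same for $-\HH$. All four are therefore uniform contractions of the hyperbolic metric. Fix $n$ so large that $\mathsf A=A_n(iy)$ and $\mathsf B=B_n(iy)$ on $\HH$, and their inverses on $-\HH$, have Lipschitz constants less than $1/2$. Note that $\kappa(\mathsf A,\mathsf B)\ne0$.

Let $X_+=\mathsf AX_+\cup\mathsf BX_+$ be the attractor in $\HH$. If its two pieces met, a comparison of diameters would make $X_+$ a single point. This point would be fixed by $\mathsf A$ and $\mathsf B$, which is impossible. So the pieces are disjoint. The same holds for the attractor $X_-$ of the inverses.

By contraction, $\|w(\mathsf A,\mathsf B)\|\ge ce^{c|w|}$. A limit of matrices $w(\mathsf A,\mathsf B)/\|w(\mathsf A,\mathsf B)\|$ with $|w|\to\infty$ has rank one. Its range lies in the piece of $X_+$ given by the first letter, and its kernel lies in the piece of $X_-$ given by the last letter. If two rank one matrices $Y,Y'$ have different ranges and different kernels, then $\tr(Y\,{\rm adj}\,Y')\ne0$. Applying this to $U_j$ and $U_j'$, we get from \eqref{kU} and \eqref{Ulong}, for large $j$,
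$$
|\kappa_{n+j}(iy)+2|\ge c\|U_j(\mathsf A,\mathsf B)\|\,\|U'_j(\mathsf A,\mathsf B)\|\ge e^{c\theta^j}.
$$
This contradicts \eqref{small}.
\end{proof}

\section{The Hausdorff dimension of the density of states}\label{sec-4}

We first turn $\log|\kappa_n|$ into a subharmonic function with an upper bound independent of $n$. Then we count the zeros given by Proposition \ref{key}.

\subsection{A subharmonic function}\

Write $U_n=\lc_1u\lc_2$ and $U_n'=\ld_1u'\ld_2$. Since $\lc_i\ne\ld_i$,
$$
T_{\ld_1}^{-1}T_{\lc_1}=\begin{pmatrix}1&0\\ \pm2\lambda&1\end{pmatrix},\qquad
T_{\lc_2}T_{\ld_2}^{-1}=\begin{pmatrix}1&\pm2\lambda\\0&1\end{pmatrix}.
$$
By \eqref{kU}, $\kappa_n$ equals $\pm4\lambda^2(T_u)_{11}(T_{u'})_{11}$ plus terms of lower degree. So $\kappa_n$ has degree $N_n=2|U_n|-4$ and leading coefficient $\pm4\lambda^2$. The function
$$
W_n(z)=\log|\kappa_n(z)|-N_nL(z)
$$
is subharmonic on $\hat\C\setminus\Sigma$, and $W_n(\infty)=\log4\lambda^2$.

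\begin{lem}\label{upper}
$W_n(z)\le C\log(2+1/d(z))$ for all $n\ge1$ and $z\notin\Sigma$.
\end{lem}

\begin{proof}
Let $|z|\le|\lambda|+4$ and $y={\rm Im}\,z>0$, and put $\Lambda=\log(2+1/y)$. We will show that
\begin{equation}\label{growth}
\log\|T_w(z)\|\le|w|L(z)+C\Lambda\qquad(w=U_n,U_n').
\end{equation}
By \eqref{kU} this gives $W_n(z)\le C\Lambda$, and the same holds at $\bar z$. For $d(z)\le1$ the lemma follows by averaging over the disc of radius $d(z)/2$ around $z$. For $d(z)>1$ it follows from the maximum principle.

The maps $T_\lc(\xi)=z-V_\lc-1/\xi$ preserve
$$
\K=\{\xi:{\rm Im}\,\xi\ge y,\ |\xi|\le2|\lambda|+4+1/y\},
$$
a convex set of hyperbolic diameter $O(\Lambda)$. For $\xi\in\K$ put $\phi_w(\xi)=\log|(T_w)_{21}\xi+(T_w)_{22}|$. Then $\phi_{uw}(\xi)=\phi_u(T_w\xi)+\phi_w(\xi)$. The linear function in this definition has no zero in $\HH$, so $\phi_w$ is $1$-Lipschitz for the hyperbolic metric. Testing $T_w$ on two vectors $(\xi,1)^t$, and using $|T_w'(\xi)|=e^{-2\phi_w(\xi)}$, we obtain
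\begin{equation}\label{phi}
\phi_w(\xi)=\log\|T_w\|+O(\Lambda),\qquad {\rm diam}_{\HH}\,T_w\K\le e^{C\Lambda-2\phi_w(\xi)} .
\end{equation}
In particular $\phi_w\ge-C\Lambda$ for all $w$.

Choose any $\xi_j\in\K$ and put $x_j(\lc)=\phi_{\sigma^j(\lc)}(\xi_j)-|\sigma^j(\lc)|L$. Then $x_{j+1}=Mx_j+O(\Lambda)$ and $x_0=O(\Lambda)$. By (F2), $x_j=o(\theta^j)$. Sum the expanding component backwards from infinity and the contracting component forwards. This gives
\begin{equation}\label{tile}
x_j=O(\Lambda).
\end{equation}
If $\sigma(a),\sigma(b)$ have different first letters and different last letters, then $U_n=\sigma^n(ab)$ and $U_n'=\sigma^n(ba)$. In this case \eqref{growth} follows from \eqref{tile}.

Reversing a word does not change $\|T_w\|$. So it remains to treat the case where $\sigma(a)$ and $\sigma(b)$ begin with the same letter $\ld$. Put $\K_j=T_{\sigma^{j-1}(\ld)}\K$. These sets decrease, and every tile of level $j$ maps $\K$ into $\K_j$. Let $k\ge0$ be minimal with $\theta^kL\ge C_1\Lambda$, where $C_1$ is a large constant. Then $\theta^kL\le C\Lambda$. By \eqref{phi} and \eqref{tile}, for $j>k$ the diameter of $\K_j$ is at most $\epsilon_j=\exp(-\theta^{j-k-1})$. Now take $\xi_j\in\K_j$. The recursion improves to $x_{j+1}=Mx_j+O(\epsilon_j)$ for $j>k$, and the same summation gives
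$$
\sum_{j>k}(|x_j|+\epsilon_j)\le C\Lambda .
$$

Let $w$ be a factor of $\sigma^n(ab)$ or $\sigma^n(ba)$, followed there by the word $w'$. We evaluate $\phi_w$ at $T_{w'}\xi_n$. The word $w$ consists of at most $C$ tiles of each level $j\in(k,n]$, and of at most two end pieces, each contained in one tile of level at most $k+1$. Each tile of level $j$ is evaluated at a point of $\K_j$. Hence it contributes its length times $L$, with an error at most $|x_j|+\epsilon_j$. For an end piece $u$, the bound $\phi\ge-C\Lambda$ applied to the rest of its tile and \eqref{tile} give $\phi_u\le C\theta^kL+C\Lambda\le C\Lambda$. Adding these estimates proves \eqref{growth}.
\end{proof}

\subsection{Counting the zeros}\

\begin{proof}[Proof of Theorem \ref{main-zero}]
We show that for every $\beta>0$ the compact set
$$
K=\{E\in\Sigma:\Delta_k(E)\le e^{\beta k}\text{ for all }k\ge1\}
$$
has $\mu(K)=0$. Suppose that $\mu(K)>0$. On $K$ we have
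\begin{equation}\label{cesaro}
R_2+\dots+R_n\le\beta(2n+1).
\end{equation}
Let $m$ be given by Proposition \ref{key} for $R=5\beta$. From now on $c,C$ may also depend on $\beta$. We fix a small $\eta>0$. Constants that may depend on $\eta$ are written $C_\eta$; none depends on $n$.

{\it Step 1: the pole.} The harmonic function $z\mapsto\nu_z(K)$ is not zero, so its supremum is one, by L\'evy's zero-one law. As $\Sigma$ has Lebesgue measure zero, this function is, in each half-plane, the Poisson integral of its values on $\R\setminus\Sigma$. Hence there is a nondegenerate compact interval $I\subset\R\setminus\Sigma$ on which $\nu_z(K)>1-\eta$.

By \eqref{cesaro} there are arbitrarily large $n$ with $\int_KR_n\,d\mu\le5\beta$. Fix such an $n$. By Lemma \ref{upper}, $W_n\le C_\eta$ on $\{z:d(z)\geq\frac12\dist(I,\Sigma)\}$. Since $W_n(\infty)=\log4\lambda^2$, the two-constants theorem gives a point $z_0\in I$ with
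\begin{equation}\label{pole}
W_n(z_0)\ge-C_\eta .
\end{equation}
By Harnack's inequality, $\nu_{z_0}\le C_\eta\mu$.

{\it Step 2: the domain.} With $\gamma$ from Lemma \ref{wiener}, put $\epsilon=e^{-2\beta n/\gamma}$ and
$$
F=\Sigma\cup\{z:d(z)\le\epsilon,\ \dist(z,K)\ge e^{-\beta n}\}.
$$
Let $\mathcal D$ be the component of $\hat\C\setminus F$ containing $\infty$. It contains $z_0$ when $n$ is large. Let $\nu$ be its harmonic measure at $z_0$, and $G$ its Green function with pole $z_0$. Clearly $\nu\le\nu_{z_0}$ on $K$.

Suppose Brownian motion from $z_0$ leaves $\mathcal D$ at a point outside $K$. If that point is not in $\Sigma$, Lemma \ref{wiener}(ii) applies to it, and $\epsilon^\gamma<e^{-\beta n}$. In either case the path first hits $\Sigma$ outside $K$ with conditional probability at least $c$. Therefore
\begin{equation}\label{most}
\nu(\C\setminus K)\le C\eta .
\end{equation}

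{\it Step 3: an upper bound.} A point $\xi\in\partial\mathcal D$ has either $d(\xi)\ge\epsilon$ or $\dist(\xi,K)\le e^{-\beta n}$. In the first case $W_n(\xi)\le Cn$ by Lemma \ref{upper}. In the second, $|\xi-E|\le r_n(E)$ for some $E\in K$, and \eqref{local} gives $W_n(\xi)\le\log|\kappa_n(\xi)|\le CR_n(E)\le Cn$. On $K$ itself $W_n\le CR_n$. By the Poisson-Jensen formula, \eqref{pole} and \eqref{most},
\begin{equation}\label{above}
\sum_{\zeta\in\mathcal D,\ \kappa_n(\zeta)=0}G(\zeta)\le\int W_n\,d\nu-W_n(z_0)\le C\eta n+C_\eta,
\end{equation}
where zeros are counted with multiplicity.

{\it Step 4: a lower bound.} Let $k_0$ be a large integer depending on $\eta$. Let $\mathcal Z$ be the set of pairs $(j,\zeta)$ with
$$
k_0\le j<n,\qquad Q_j(\zeta)=0,\qquad {\rm Im}\,\zeta\ge0,\qquad e^{-\beta n}/m\le d(\zeta)\le C_2\theta^{-j}.
$$
Here $C_2$ is chosen so that $mr_k\le C_2\theta^{-j}$ whenever $j<k+m$. For such a pair put $x={\rm Re}\,\zeta$, $r=m^2d(\zeta)$ and $I_\zeta=[x-r,x+r]$.

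Let $E\in K$. By \eqref{cesaro}, if $n$ is large, at least $n/2$ levels $k\in[k_0,n-m]$ have $R_k(E)\le5\beta$. For each of them Proposition \ref{key} gives a pair in $\mathcal Z$ with $E\in I_\zeta$, after replacing $\zeta$ by $\bar\zeta$ if necessary. One pair serves at most $m$ levels. Integrating over $K$,
\begin{equation}\label{cover}
\sum_{(j,\zeta)\in\mathcal Z}\nu(I_\zeta)\ge\frac n{2m}\,\nu(K).
\end{equation}

We now compare $\nu(I_\zeta)$ with $G(\zeta)$. For large $n$ we have $d(\zeta)\ge10\epsilon$, and for large $k_0$ we have $10r\le\dist(I,\Sigma)$. The vertical segment from $\zeta$ to $x+2ir$ stays at distance at least $d(\zeta)$ from $\Sigma$. Its $d(\zeta)/2$-neighborhood lies in $\mathcal D\setminus\{z_0\}$. By Harnack's inequality, $G(\zeta)\ge cG(x+2ir)$. In $\mathcal D$,
$$
G(z)=\int\log|z-\xi|\,d\nu(\xi)-\log|z-z_0|+{\rm const}.
$$
The measure $\nu$ lives in the strip $|{\rm Im}\,\xi|\le\epsilon<r$. So $\log\big(|x+2ir-\xi|/|x+ir-\xi|\big)$ is nonnegative on its support, and it is at least $\frac12\log\frac52$ on $I_\zeta$. Since $z_0$ is real, the term $\log|z-z_0|$ changes by at most $C_\eta r^2$ between the two points. Thus
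$$
G(x+2ir)\ge G(x+2ir)-G(x+ir)\ge c\,\nu(I_\zeta)-C_\eta r^2 .
$$
The polynomial $Q_j$ has at most $C\theta^j$ zeros and $r\le C\theta^{-j}$, so the errors add up to at most $C_\eta$. By \eqref{product}, the pairs in $\mathcal Z$ are counted separately among the zeros of $\kappa_n$. Hence \eqref{most}, \eqref{above} and \eqref{cover} give
$$
c(1-C\eta)n-C_\eta\le C\eta n+C_\eta .
$$
If $\eta$ is small, this fails for large $n$. So $\mu(K)=0$.

It follows that $\limsup_k\frac1k\log\Delta_k(E)=\infty$ for $\mu$-almost every $E$. By Lemma \ref{mass}, the lower local dimension of $\mu$ at such an $E$ is zero. By the Vitali covering lemma these points form a set $Z$ of Hausdorff dimension zero. Finally, $\mu$ is the average of the spectral measures of $\delta_n$, for each $n$. So for almost every $\omega$ all these measures, and hence all spectral measures, are carried by $Z$.
\end{proof}

\section{Full Hausdorff dimension of the spectrum}\label{sec-5}

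As in \cite{LQ1,LL}, we build Cantor sets from germs that reproduce themselves. For Thue-Morse, Liu and Lv use the fast decay of the deviation near a fixed point to find a first germ, and a central limit theorem to continue. We use the fast decay near a periodic zero at every step, and no statistics is needed.

\subsection{Birth of new germs}\

Let $\mathcal T=\{\vartheta\in\R^2:\dist(\vartheta,\pi\Z^2)\ge1/4\}$. On $\mathcal T$ the map $P$ is an immersion and $(\nabla\kappa)\circ P\ne0$. Apply the inverse function theorem to $(\vartheta,s)\mapsto P(\vartheta)+s\nabla\kappa(P(\vartheta))$. We obtain $r_0,C_0>0$ with the following property.
\begin{itemize}
\item[($*$)] Let $\vartheta_0\in\mathcal T$, and let the curve $g(z)$, $|z|\le r_0$, be holomorphic and real on $\R$. If $\|g(z)-P(\vartheta_0+lz)\|\le\epsilon'$ with $\epsilon'$ small, then there is a holomorphic $\vartheta(z)$, real on $\R$, such that
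$$
|\vartheta(z)-\vartheta_0-lz|\le C_0\epsilon',\qquad \|g(z)-P(\vartheta(z))\|\le C_0|\kappa(g(z))| .
$$
\end{itemize}

Fix a small $\delta>0$. We call $g(z)=\bt_k(E+\rho z)$, with $E\in\R$ and real $\rho\ne0$, an {\it $\epsilon$-germ of level $k$} if on $|z|\le r_0$
$$
\|g(z)-P(\vartheta(z))\|\le\epsilon,\qquad |\vartheta(z)-\vartheta_0-lz|\le\delta,
$$
for some $\vartheta_0\in\R^2$ and some holomorphic $\vartheta$ which is real on $\R$. Its {\it interval} is $E+\rho[-r_0,r_0]$. By Cauchy's estimate, $\vartheta'$ and $\vartheta''$ are bounded for $|z|\le r_0/2$. If $\delta$ is small, $\tau(x)=f\cdot\vartheta'(x)\in[1/2,2]$ for real $|x|\le r_0/2$. In this section $c,C$ depend only on $\sigma$.

\begin{prop}\label{germs}
Assume that $q$ has a periodic zero. For every large $n$ there are $m=n+O(\sqrt n)$ and $\epsilon(n)>0$ with the following property. If $\epsilon\le\epsilon(n)$, the interval of an $\epsilon$-germ of level $k$ contains the intervals of at least $c\theta^n$ different $(\epsilon/2)$-germs of level $k+m$. Relative to the original interval, their lengths lie in $[\theta^{-m}/2,2\theta^{-m}]$ and their mutual distances are at least $c\theta^{-n}$.
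\end{prop}

\begin{proof}
Put $n'=\lceil C_1\sqrt n\rceil$ and $m=n+n'$, with $C_1$ to be chosen. Use the coordinates given by $\R^2=\R l\oplus\ker f^t$. Along the curve $M^n\vartheta(x)$, $|x|\le r_0/4$, the first coordinate has speed comparable to $\theta^n$, and the second varies by $O(1)$. Cut $[-r_0/4,r_0/4]$ into intervals of length $C\theta^{-n}$, with $C$ large. The middle third of each contains a point $x_1$ such that
$$
M^n\vartheta(x_1)\in\vartheta^*+\pi\Z^2+\xi,\qquad f\cdot\xi=0,\qquad|\xi|\le C .
$$
Indeed, take a point of $\vartheta^*+\pi\Z^2$ near the image of the midpoint, and match the first coordinates.

Let $z\in\C$ with $|z-x_1|\le C\theta^{-m}$. All the points $M^j\vartheta(z)$, $j\le m$, have bounded imaginary part. If $i\le n'$ is a multiple of the period $p$, then
$$
\dist\big(M^{n+i}\vartheta(z),\ \vartheta^*+\pi\Z^2\big)\le C(|\theta'|^i+\theta^{i-n'}).
$$
The function $Q\circ P$ is $\pi\Z^2$-periodic and vanishes at $\vartheta^*$. Using the multiples of $p$ in $[n'/3,2n'/3]$, we get
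\begin{equation}\label{gain}
\prod_{j<m}\big|Q(P(M^j\vartheta(z)))\big|\le C^me^{-cn'^2}.
\end{equation}
We choose $C_1$ so that the right side tends to zero as $n\to\infty$.

Moving $x_1$ by $O(\theta^{-m})$, we find a real $x_2$ with $M^m\vartheta(x_2)\in\mathcal T$. Put
$$
\tilde g(z)=\Phi^m\Big(g\Big(x_2+\frac z{\tau(x_2)\theta^m}\Big)\Big).
$$
We have $M^m\vartheta'(x_2)=\theta^m\tau(x_2)l+O(1)$. Taylor's formula therefore gives, for $|z|\le r_0$,
\begin{equation}\label{shape}
\|\tilde g(z)-P(M^m\vartheta(x_2)+lz)\|\le C\theta^{-m}+C_m\epsilon,
\end{equation}
where $C_m$ depends on $m$. Also $|\kappa\circ g|\le C\epsilon$, so \eqref{product} and \eqref{gain} give
$$
|\kappa(\tilde g(z))|\le C\epsilon\,\big(C^me^{-cn'^2}+C_m\epsilon\big).
$$
Take $n$ large and then $\epsilon(n)$ small. By ($*$), $\tilde g$ is an $(\epsilon/2)$-germ. The number, lengths and distances of the new intervals are as stated.
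\end{proof}

\subsection{Lower bound for the dimension}\

\begin{proof}[Proof of Theorem \ref{main-one}]
Since $\Sigma_0=[-2,2]$, we may assume $\lambda\ne0$. Fix one value $n_0$ for which Proposition \ref{germs} holds.

\noindent{\bf Claim:} Under either hypothesis on $\lambda$ there is an $\epsilon(n_0)$-germ.

\noindent$\lhd$ Consider a curve $P(\vartheta(z))$, where $\vartheta$ is holomorphic near a real point $x$, real on $\R$, and $f\cdot\vartheta'(x)\ne0$. The computation leading to \eqref{shape}, together with ($*$), applies to it. It shows that if some $\bt_k(E+\rho z)$ is close enough to this curve on a fixed complex neighborhood of $x$, then an iterate restricts to an $\epsilon(n_0)$-germ. As $\lambda\to0$, we have $\bt_0(z)\to P(\alpha,\alpha)$ with $z=2\cos\alpha$, and we take $x=0$. If instead $\kappa_n(E)=0$ with $E\in\Sigma$, apply Proposition \ref{blowup} to the tiles of level $n$ at $t=E$. Its growth hypothesis holds by Lemma \ref{wiener}(i) and \eqref{local}. The limit is a curve of the required kind near $x=1$.
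\hfill$\rhd$

Repeated use of Proposition \ref{germs} with $n=n_0$ gives $\epsilon$-germs for every $\epsilon>0$. Now fix any large $n$, start from an $\epsilon(n)$-germ, and apply the proposition repeatedly with this $n$. The nested intervals define a Cantor set $\mathcal C_n$. By \cite[Example 4.6]{F},
$$
\dim_H\mathcal C_n\ge\frac{\log(c\theta^n)}{\log(2\theta^m)},
$$
and the right side tends to one as $n\to\infty$.

It remains to check that $\mathcal C_n\subset\Sigma$. For $E\in\mathcal C_n$ the sequence $\bt_k(E)$ is bounded along an arithmetic progression of step $m$, hence bounded. By the Cayley-Hamilton theorem, $\|T_{\sigma^k(aa)}(E)\|/\|T_{\sigma^k(a)}(E)\|$ is bounded in $k$. Since $aa$ is legal, this contradicts (F2) unless $E\in\Sigma$.
\end{proof}

\end{document}
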